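\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage,colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Block factorization and $\ell^p$ uniform Roe algebras]{Block factorization and $K$-theory of $\ell^p$ uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

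\begin{abstract}
In this paper, we give a short proof of a theorem of Chung and Li: for a bounded geometry metric space $X$ of asymptotic dimension at most one and any $p\in[1,\infty)$, the $K_0$ group of the $\ell^p$ uniform Roe algebra of $X$ is generated by diagonal idempotents. We show directly that every loop of invertibles is homotopic to a product of two block diagonal loops, and then apply Bott periodicity. No quantitative $K$-theory or Mayer--Vietoris sequence is needed.

We also recover the vanishing of the $K_0$ group when $X$ is in addition non-amenable.
\end{abstract}

\maketitle
\tableofcontents
\parskip 6pt

\section{Introduction}

Uniform Roe algebras turn the large-scale geometry of a discrete metric space into operator algebra. They were first studied on $\ell^2$, where they are $C^*$-algebras, and their $\ell^p$ versions are now studied as Banach algebras in their own right. One expects a low-dimensional space to contribute nothing to $K_0$ beyond the classes of its subsets. This paper gives a direct explanation of that fact in dimension one.

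\begin{defn}
A metric space $(X,d)$ has bounded geometry if, for each $R>0$, its balls of radius $R$ have uniformly bounded finite cardinality. An operator $T=(T_{xy})$ on $\ell^p(X)$ has propagation at most $r$ if $T_{xy}=0$ whenever $d(x,y)>r$. For $p\in[1,\infty)$, the $\ell^p$ uniform Roe algebra $B^p_u(X)$ is the norm closure in $B(\ell^p(X))$ of the operators of finite propagation.
\end{defn}

The algebra $B^p_u(X)$ contains $\ell^\infty(X)$ as multiplication operators. We write $1_S$ for the idempotent given by a subset $S\subseteq X$.

\begin{defn}
The space $X$ has asymptotic dimension at most one if, for each $R>0$, it has a partition $\{U_i\}_{i\in I}\cup\{V_j\}_{j\in J}$ into sets of uniformly bounded diameter with $d(U_i,U_{i'})>R$ for $i\neq i'$ and $d(V_j,V_{j'})>R$ for $j\neq j'$.
\end{defn}

In Section 2, we record two elementary facts about algebras of block diagonal operators. In Section 3, we use them to reprove the following theorem of Chung and Li \cite[Theorem C]{CL}, on which the $K$-theory computation in Section 3 of their paper rests.

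\begin{thmx}[see Theorem \ref{thm:main}]
Let $X$ be a bounded geometry metric space of asymptotic dimension at most one, and let $p\in[1,\infty)$. Then the inclusion $\ell^\infty(X)\hookrightarrow B^p_u(X)$ induces a surjection $K_0(\ell^\infty(X))\to K_0(B^p_u(X))$.
\end{thmx}

A standard swindle then gives \cite[Corollary D]{CL}:

\begin{corx}[see Corollary \ref{cor:nonamen}]
If $X$ is moreover non-amenable, then $K_0(B^p_u(X))=0$ for every $p\in[1,\infty)$.
\end{corx}

For $p=2$, these results are due to Li and Willett \cite{LW}, who extended a computation of Elliott and Sierakowski for free groups \cite{ES}. The proof for general $p$ in \cite{CL} applies the quantitative $K$-theory and controlled Mayer--Vietoris sequence of \cite{Chung} to suspensions. Quantitative $K$-theory is also the tool in the work of Zhang and Zhou on $L^p$ Roe algebras \cite{ZZ}. When $p=2$, finer results are available from a spectral sequence in groupoid homology \cite{BDGW} and from spectral theory of self-adjoint operators \cite{AL}, but those are $C^*$-algebraic methods.

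Our proof replaces the quantitative machinery by two formulas. Put $U=\bigcup_iU_i$ and $V=\bigcup_jV_j$. Given a loop $g$ of invertibles, we approximate $g$ and $g^{-1}$ by finite propagation paths $u$ and $v$, let $q$ be the idempotent obtained from
\[ 1_U+(u1_U-1_Uu)v \]
by functional calculus, and set
\[ h=qu1_U+(1-q)u1_V. \]
The loop $h$ is close to $g$, and it factors \emph{exactly} as a product of two block diagonal loops (Proposition \ref{prop:factor}). Because the factorization is exact, the norms of the factors never have to be estimated, and the value of $p$ plays no role.

The ideas behind this have two sources. The first is the decoupling of banded unitaries of index zero on $\ell^2(\mathbb{Z})$ into two block diagonal factors, due to Gross, Nesme, Vogts and Werner \cite{GNVW}; see also Strang \cite{Strang} for banded matrices with banded inverses. Proposition \ref{prop:factor} is a version of this for loops, for inverses of infinite propagation, and for any space of asymptotic dimension at most one. The second is the Mayer--Vietoris argument of \cite{LW,CL}, from which we keep the passage to loops and the overlaps of the thickened sets $U_i$ and $V_j$. The loop $q$ stands in for its boundary class. Willett \cite{Willett} has already shown how to run such arguments without quantitative $K$-theory, using approximate ideal structures on $C^*$-algebras and approximate factorizations in larger matrix algebras. None of these results is used below. Theorem A needs only textbook Banach algebra $K$-theory.

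Since the argument passes through Bott periodicity, it does not settle the following question about the order on $K_0$.

\begin{que}
Let $X$ be as in Theorem A and let $p\neq2$. Is every element of $K_0(B^p_u(X))^+$ a sum of classes of the form $[1_S]_0$?
\end{que}

\section{Block diagonal subalgebras of $\ell^p$ uniform Roe algebras}

In this section, we introduce the algebras in which the two factors will lie. From now on, $X$ has bounded geometry and $p\in[1,\infty)$.

We let $M_n(B^p_u(X))$ act on $\ell^p(X;\C^n)$ and give it the operator norm. Its elements are thus $X\times X$ matrices with entries in $M_n(\C)$, and those of finite propagation are dense. We still write $1_S$ for the projection onto the vectors supported in $S$, so that $\|1_S\|\leq1$.

\begin{defn}
A partition $\cP$ of $X$ is bounded if its members have uniformly bounded diameter. In this case, $B_\cP\subseteq B^p_u(X)$ denotes the algebra of those $T\in B(\ell^p(X))$ such that $T_{xy}=0$ unless $x$ and $y$ lie in the same member of $\cP$.
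\end{defn}

Note that $B_\cP$ contains $\ell^\infty(X)$, and that $M_n(B_\cP)$ is the commutant of $\{1_S:S\in\cP\}$ in $B(\ell^p(X;\C^n))$. In particular, $M_n(B_\cP)$ is norm closed and contains the inverse of each of its elements that is invertible as an operator.

\begin{lem}\label{lem:block}
Let $\cP$ be a bounded partition of $X$.
\begin{enumerate}
\item The group $\GL_n(B_\cP)$ is path connected for every $n$.
\item The group $K_0(B_\cP)$ is generated by the classes $[1_S]_0$ with $S\subseteq X$.
\end{enumerate}
\end{lem}

\begin{proof}
By bounded geometry, the blocks have uniformly bounded size, so the $\ell^p$ and $\ell^2$ operator norms on them are uniformly equivalent. Hence $M_n(B_\cP)$ is, up to an equivalent norm, the von Neumann algebra $\prod_{S\in\cP}M_{n|S|}(\C)$. There, each invertible is a product of two exponentials by polar decomposition, which gives (i). Each idempotent is similar to a projection \cite[Proposition 4.6.2]{Bl}, and a projection can be diagonalized by a unitary in every block. So each idempotent is similar to one of the form $\mathrm{diag}(1_{S_1},\ldots,1_{S_n})$ with $S_k\subseteq X$, which gives (ii).
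\end{proof}

\section{$K$-theory in asymptotic dimension at most one}

In this section, we prove the main theorem and its corollary.

\begin{thm}[{\cite[Theorem C]{CL}; see \cite{LW} for $p=2$}]\label{thm:main}
If $X$ has asymptotic dimension at most one, then $K_0(B^p_u(X))$ is generated by the classes $[1_S]_0$ with $S\subseteq X$. In particular, the map $K_0(\ell^\infty(X))\to K_0(B^p_u(X))$ induced by the inclusion is surjective.
\end{thm}

We first deduce the corollary. The only fact about amenability that we need is \cite[Theorem 2.17]{ALLW}: a bounded geometry space $X$ is non-amenable if and only if there are injections $t_\pm:X\to X$ whose ranges partition $X$ and which satisfy $\sup_xd(x,t_\pm(x))<\infty$.

\begin{cor}[{\cite[Corollary D]{CL}; see \cite{LW} for $p=2$}]\label{cor:nonamen}
If $X$ is non-amenable and has asymptotic dimension at most one, then $K_0(B^p_u(X))=0$.
\end{cor}

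\begin{proof}
For $Z\subseteq X$, the finite propagation operator sending $\delta_x$ to $\delta_{t_\pm(x)}$ for $x\in Z$, and to $0$ otherwise, implements with its transpose an equivalence between $1_Z$ and $1_{t_\pm(Z)}$. Given $S\subseteq X$, put $Y=\bigcup_{k\geq0}t_+^k(t_-(S))$. Then $Y=t_-(S)\sqcup t_+(Y)$, so $[1_Y]_0=[1_S]_0+[1_Y]_0$. Thus $[1_S]_0=0$, and Theorem \ref{thm:main} applies.
\end{proof}

The proof of Theorem \ref{thm:main} uses two standard facts about a unital complex Banach algebra $A$. By a \emph{loop} in $\GL_n(A)$ we mean a continuous map $g:[0,1]\to\GL_n(A)$ with $g(0)=g(1)=1$, and homotopies of loops fix the endpoints. The group $K_1(SA)=\varinjlim_n\pi_1(\GL_n(A))$ consists of stable homotopy classes of loops, and its addition is induced by pointwise multiplication.

\begin{thm}[{Bott periodicity, \cite[Theorem 9.2.1]{Bl}}]\label{thm:bott}
Sending an idempotent $e\in M_n(A)$ to the loop $t\mapsto\exp(2\pi\ii t)e+1-e$ defines a natural isomorphism $\beta:K_0(A)\to K_1(SA)$.
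\end{thm}

\begin{lem}[{\cite[Proposition 4.3.3]{Bl}}]\label{lem:lift}
If $q:[0,1]\to A$ is a continuous path of idempotents, then there is a continuous path $w$ of invertibles in $A$ with $w(0)=1$ and $q(t)=w(t)q(0)w(t)^{-1}$ for all $t$.
\end{lem}

All the work is in the next proposition.

\begin{prop}\label{prop:factor}
Suppose that $X$ has asymptotic dimension at most one, and let $g$ be a loop in $\GL_n(B^p_u(X))$. Then there are bounded partitions $\cP$ and $\cQ$ of $X$, a loop $w$ in $\GL_n(B_\cQ)$, and a loop $c$ in $\GL_n(B_\cP)$ such that $g$ is homotopic to $wc$ in $\GL_n(B^p_u(X))$.
\end{prop}

\begin{proof}
We mostly suppress the variable $t\in[0,1]$. Let $M\geq1$ be an upper bound for $\|g\|$ and $\|g^{-1}\|$, and let $\delta\in(0,1)$ be small in a way that depends only on $M$. We write $O(\delta)$ for a term whose norm is at most $\delta$ times a constant depending only on $M$.

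Piecewise linear interpolation between finitely many operators of finite propagation gives $r>0$ and continuous paths $u$ and $v$ of propagation at most $r$ such that
\[ \|u-g\|<\delta,\qquad\|v-g^{-1}\|<\delta,\qquad u(0)=u(1)=1. \]

Choose a bounded partition $\cP=\{U_i\}\cup\{V_j\}$ in which distinct sets $U_i$, and likewise distinct sets $V_j$, are more than $4r$ apart. Put $U=\bigcup_iU_i$, $V=\bigcup_jV_j$, and $S^+=\{x\in X:d(x,S)\leq2r\}$ for $S\in\cP$. The sets $U_i^+$ are pairwise disjoint, and so are the sets $V_j^+$. Hence the nonempty overlaps $U_i^+\cap V_j^+$, together with the remaining points of $X$ as singletons, form a bounded partition $\cQ$. Each $S^+$ is a union of members of $\cQ$, so
\begin{equation}\label{eq:inv}
M_n(B_\cQ)\text{ leaves }\ell^p(S^+;\C^n)\text{ invariant for every }S\in\cP.
\end{equation}

\noindent\emph{Step 1: a block diagonal idempotent close to $f=g1_Ug^{-1}$.}
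Set
\[ b=1_U+(u1_U-1_Uu)v. \]
The $(x,y)$ entry of the second summand is $\sum_z(1_U(z)-1_U(x))u_{xz}v_{zy}$. In a nonzero term, $d(x,z)\leq r$ and $d(z,y)\leq r$, and one of $x,z$ lies in some $U_i$ while the other lies in some $V_j$. Then $x$ and $y$ both lie in $U_i^+\cap V_j^+$. Thus $b\in M_n(B_\cQ)$.

Since $f=1_U+(g1_U-1_Ug)g^{-1}$, we have $b=f+O(\delta)$. Both $f$ and $1-f=g1_Vg^{-1}$ have norm at most $M^2$, so on the circle $|\lambda-1|=\frac12$ the resolvent $(\lambda-f)^{-1}=(\lambda-1)^{-1}f+\lambda^{-1}(1-f)$ has norm at most $4M^2$. By the Neumann series, for small $\delta$ the inverse $(\lambda-b)^{-1}$ exists on this circle and equals $(\lambda-f)^{-1}+O(\delta)$. The Riesz idempotents
\[ q=\frac1{2\pi\ii}\oint_{|\lambda-1|=1/2}(\lambda-b)^{-1}\,d\lambda \]
therefore form a continuous path in $M_n(B_\cQ)$ with $q=f+O(\delta)$. At $t=0,1$ we have $b=1_U$, and hence $q=1_U$.

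\noindent\emph{Step 2: a perturbation of $g$ that intertwines $1_U$ and $q$.}
Set
\[ h=qu1_U+(1-q)u1_V. \]
Then $h(0)=h(1)=1$, and $h=fg1_U+(1-f)g1_V+O(\delta)=g+O(\delta)$. For small $\delta$ we get $\|h-g\|<1/M$, so $h$ is a loop in $\GL_n(B^p_u(X))$, homotopic to $g$ along line segments. No further estimates are needed. The formula for $h$, the propagation bound on $u$, and \eqref{eq:inv} show that
\begin{equation}\label{eq:h}
h1_U=qh\qquad\text{and}\qquad h\,\ell^p(S;\C^n)\subseteq\ell^p(S^+;\C^n)\quad\text{for every }S\in\cP.
\end{equation}

\noindent\emph{Step 3: the factorization.}
By Lemma \ref{lem:lift}, there is a path $w$ in $\GL_n(B_\cQ)$ with $w(0)=1$ and $q=w1_Uw^{-1}$. Its endpoint $w(1)$ commutes with $1_U$, so it lies in $\GL_n(B_\cR)$, where $\cR$ is obtained by cutting each member of $\cQ$ into its parts in $U$ and in $V$. By Lemma \ref{lem:block}(i), there is a path $k$ from $1$ to $w(1)$ in $\GL_n(B_\cR)$. As $k$ commutes with $1_U$, we may replace $w$ by $wk^{-1}$ and so assume that $w$ is a loop.

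Let $c=w^{-1}h$. By \eqref{eq:h}, we have $c1_U=w^{-1}qh=1_Uc$. By \eqref{eq:inv} and \eqref{eq:h}, the operator $c$ maps vectors supported in $U_i$ to vectors supported in $U_i^+$. Since it commutes with $1_U$, these are in fact supported in $U_i^+\cap U=U_i$. The same holds for each $V_j$. Hence $c$ is a loop in $\GL_n(B_\cP)$, and $h=wc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha\in K_0(B^p_u(X))$, and represent $\beta(\alpha)$ by a loop $g$. Proposition \ref{prop:factor} gives $\beta(\alpha)=[w]+[c]$ for a loop $w$ in $\GL_n(B_\cQ)$ and a loop $c$ in $\GL_n(B_\cP)$. By Theorem \ref{thm:bott}, applied to $B_\cQ$, $B_\cP$ and $B^p_u(X)$, the class $\alpha$ is a sum of classes coming from $K_0(B_\cQ)$ and $K_0(B_\cP)$. Both of these groups are generated by classes $[1_S]_0$, by Lemma \ref{lem:block}(ii).
\end{proof}

\end{document}
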